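\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\M}{\mathcal{M}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dn}{{\downarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Complexity rank and the $K$-theory of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
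\maketitle

\begin{abstract}
Complexity rank was introduced by Willett and Yu in connection with the UCT. The only values known to occur have been zero, one and two. We show that it is governed by a homological dimension of the $K$-theory of the ideals of the algebra, of which it is roughly the logarithm.

We first show that complexity rank at most $k$ forces this dimension to be at most $\lfloor 2^{k+1}/3\rfloor$. We then prove a converse for purely infinite algebras. A separable, unital, purely infinite $C^*$-algebra has finite complexity if and only if it is nuclear and its ideals are generated by projections and satisfy the UCT. The dimension then determines the rank to within one, and determines it exactly if the unit has trivial $K_0$-class.

It follows that the ranks of such algebras are precisely $1,2,3,\dots,\omega$, and that complexity rank does not pass to corners. These results address two questions of Jaime and Willett.
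\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

Willett and Yu \cite{WY} proposed to measure a $C^*$-algebra by the number of times it must be cut in two, along almost central elements, before only finite-dimensional pieces remain. We use the following form of their definition.

\begin{definition}\label{dec}
A unital $C^*$-algebra $A$ \emph{decomposes} over a class $\mathcal C$ if, given a finite set $X\subseteq A$ and $\epsilon>0$, one can find subalgebras $C,D,E\in\mathcal C$ containing $1_A$, and a positive contraction $h\in E$, such that:
\begin{enumerate}[(i)]
\item $\|[h,x]\|<\epsilon$ for $x\in X$;
\item for $x\in X$, the elements $hx$, $(1-h)x$ and $h(1-h)x$ are within $\epsilon$ of $C$, $D$ and $E$ respectively;
\item each contraction in $E$ is within $\epsilon$ of both $C$ and $D$.
\end{enumerate}
Let $\mathcal D_0$ consist of the unital locally finite-dimensional algebras. For an ordinal $\alpha>0$, let $\mathcal D_\alpha$ consist of the algebras that decompose over $\bigcup_{\beta<\alpha}\mathcal D_\beta$. An algebra in some $\mathcal D_\alpha$ has \emph{finite complexity}, and the least such $\alpha$ is its \emph{complexity rank} $\crk(A)$.
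\end{definition}

The reason for interest in this class is the theorem from \cite{WY} that its separable members are nuclear and satisfy the Universal Coefficient Theorem (UCT). Jaime and Willett \cite{JW} obtained a converse for unital Kirchberg algebras: those satisfying the UCT have rank one if $K_1$ is torsion free, and rank two otherwise. More recently, An and Liu \cite{AL} proved that rank one implies real rank zero, so that the uniform Roe algebra $C^*_u|\Z^2|$ has rank two. An, Li and Liu \cite{ALL} showed that A$\mathbb T$ algebras of real rank zero have rank at most one.

All of this concerns the bottom of the hierarchy. To our knowledge it has not been shown that $\mathcal D_3\neq\mathcal D_2$. Jaime and Willett asked which ordinals occur as ranks \cite[Question 6.4]{JW}, and whether bounds on the rank pass to corners \cite[Question 6.7]{JW}. Nuclear dimension cannot separate the levels in the examples that will concern us: it is at most one for separable nuclear $\Oi$-stable algebras \cite{BGSW}, and for nuclear uniform Roe algebras \cite{GLZZ}.

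\subsection*{Results}

Our first theorem says exactly which purely infinite algebras, simple or not, are reached by the method of Willett and Yu. Recall that $A$ has the \emph{ideal property} if each of its ideals is generated by projections.

\begin{theorem}\label{main}
For a separable, unital, purely infinite $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has finite complexity.
\item $A$ has complexity rank at most $\omega$.
\item $A$ is nuclear, has the ideal property, and all its ideals satisfy the UCT.
\end{enumerate}
\end{theorem}

To find the rank, we regard $I\mapsto K(I)$ as a diagram of spectra indexed by ideals. Such a diagram can be approximated by cell complexes, built in layers of alternately even and odd cells. The \emph{$K$-dimension} $\dim_K(A)$ records how many layers are needed (Definition \ref{kdim}). It is a Morita invariant. Set
$$
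d_k:=\lfloor 2^{k+1}/3\rfloor,\qquad\text{so that}\qquad d_0,d_1,d_2,\ldots=0,1,2,5,10,21,\ldots
$$
The next theorem holds for all unital $C^*$-algebras.

\begin{theorem}\label{lower}
If $\crk(A)\leq k<\omega$, then $\dim_K(A)\leq d_k$.
\end{theorem}

In the geometric examples that motivated the subject, a cut lowers dimension by one, so one might expect a linear bound. The exponential bound is nevertheless the right one: Bott periodicity allows a single cut to halve the dimension.

\begin{theorem}\label{formula}
Let $A$ satisfy the conditions of Theorem \ref{main}. If $\dim_K(A)=\infty$, then $\crk(A)=\omega$. Otherwise, let $k\geq1$ be least such that $\dim_K(A)\leq d_k$. Then $\crk(A)$ is $k$ or $k+1$. It equals $k$ if $[1_A]=0$ in $K_0(A)$, or if $k=1$.
\end{theorem}

In real rank zero the answer involves only ordinary $K$-groups. The simple case of the next result is the theorem of Jaime and Willett quoted above.

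\begin{theorem}\label{rr0}
Let $A$ satisfy the conditions of Theorem \ref{main} and have real rank zero. Then $\crk(A)=1$ if every quotient of $A$ has torsion free $K_1$-group, and $\crk(A)=2$ otherwise.
\end{theorem}

For the applications, let $\Oi^{\st}$ be a non-zero corner of $\Oi$ whose unit has trivial $K_0$-class, and write $A^{\st}:=A\otimes\Oi^{\st}$.

\begin{theorem}\label{apps}
\begin{enumerate}[(i)]
\item The ordinals that occur as complexity ranks of separable, unital, purely infinite $C^*$-algebras are exactly $1,2,3,\dots,\omega$.
\item There is a $C^*$-algebra of complexity rank two with a full corner of complexity rank three.
\item For $n\geq1$,
$$
\lceil\log_2(3n/2)\rceil=\crk\big((C^*_u|\Z^n|)^{\st}\big)\leq\crk(C^*_u|\Z^n|)\leq n .
$$
In particular, $C^*_u|\Z^3|$ has complexity rank three.
\item A countable group $\Gamma$ is exact if and only if $C^*_u|\Gamma|\otimes\Oi$ has finite complexity.
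\end{enumerate}
\end{theorem}

Part (ii) answers \cite[Question 6.7]{JW} negatively, and shows that the value $k+1$ in Theorem \ref{formula} occurs. Part (i) answers \cite[Question 6.4]{JW} up to $\omega$, and completely in the separable purely infinite case. We do not know whether larger ordinals occur for other algebras. We also stress that the UCT is a hypothesis in our upper bounds, so these do not decide the UCT problem.

\subsection*{Outline of the paper}

Section \ref{def sec} defines $K$-dimension. It is a parity-sensitive relative of the skeleta and ghost dimension studied in \cite{JDC,HL}.

Section \ref{lower sec} proves Theorem \ref{lower}, together with an obstruction that sees the unit. The idea that a decomposition yields a Mayer--Vietoris argument comes from \cite{Wi,WY,JW}. We implement it by a single $*$-homomorphism into a sequence algebra.

Section \ref{model sec} realizes finite complexes by iterated crossed products of small complexity rank. The cutting argument there is a version of that of Enders \cite{En}, as adapted in \cite{JW}. Section \ref{pi sec} approximates a general algebra by these models. Both sections rest on the classification of non-simple $\Oi$-stable algebras by Kirchberg \cite{Ki} and Gabe \cite{Ga2}.

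Section \ref{ex sec} proves Theorem \ref{apps}, and Section \ref{q sec} collects some open problems.

\subsection*{Notation and conventions}

Ideals are closed and two-sided, and $\langle Z\rangle$ is the ideal generated by a set $Z$. We call an ideal \emph{compact} if it is generated by finitely many projections. The compact operators are written $\K$.

Pure infiniteness is in the sense of Kirchberg and R\o rdam. A separable, nuclear, unital, purely infinite algebra with the ideal property is $\Oi$-stable, meaning that $A\cong A\otimes\Oi$ \cite{PR,KR}. In a separable $\Oi$-stable algebra with finitely many ideals, all ideals are compact \cite{PR}. We use without comment that $\Oi$-stability passes to corners, extensions and inductive limits, and that the isomorphism $A\otimes\Oi\to A$ can be chosen so that its restriction to $A\otimes1$ is approximately inner \cite{TW}. In a unital $\Oi$-stable algebra, every $K_0$-class is represented by a full projection, which is unique up to equivalence \cite{Cu1}.

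\section{Definitions and basic properties}\label{def sec}

In this section we set up $K$-dimension, and compute it in real rank zero.

\subsection{Complexity rank}

We take the following facts from \cite{WY} and \cite[Section 2]{JW}. Each $\mathcal D_\alpha$ is closed under finite direct sums, matrix algebras, quotients and unital inductive limits. Algebras of finite complexity are nuclear, and satisfy the UCT if they are separable.

We will often use that if $C$ is a subalgebra and $I$ an ideal of $A$, then $C/(C\cap I)\to A/I$ is isometric, so that
\begin{equation}\label{dist}
\operatorname{dist}(c,C\cap I)=\operatorname{dist}(c,I)\qquad(c\in C).
\end{equation}

\begin{lemma}\label{nec}
If $A$ has finite complexity, it has the ideal property. If it is also separable, its ideals satisfy the UCT.
\end{lemma}

\begin{proof}
Let $x$ lie in an ideal $I$. If $A\in\mathcal D_0$, then by \eqref{dist} $x$ is a limit of elements of finite-dimensional subalgebras of $I$. Otherwise, decompose $A$ for $\{x\}$ and $\epsilon$. By \eqref{dist}, $x$ is within $4\epsilon$ of $(C\cap I)+(D\cap I)$, and the ideal property follows by induction on the rank. In the separable case $A$ and $A/I$ are nuclear and satisfy the UCT, hence so does $I$.
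\end{proof}

\subsection{Diagrams of $K$-theory spectra}

Let $P$ be a finite poset. We give it the topology whose open sets are the down-sets, and write $\dn p:=\{q\mid q\leq p\}$.

\begin{definition}
A \emph{$P$-algebra} is a $C^*$-algebra $B$ with an increasing family of ideals $(B_p)_{p\in P}$ whose sum is $B$. For a down-set $U$, put $B(U):=\sum_{p\in U}B_p$. We say that $B$ is \emph{over $P$} if $B(U\cap V)=B(U)\cap B(V)$ for all $U,V$, and \emph{tight} if $U\mapsto B(U)$ is a bijection onto the ideals of $B$. The family is a \emph{lattice labelling} if $P$ is a lattice and $B_{p\wedge q}=B_p\cap B_q$ for all $p,q$.
\end{definition}

As ideal lattices are distributive, a lattice labelling makes $B$ an algebra over $P$. A subalgebra $C$ inherits the lattice labelling $C_p:=C\cap B_p$.

We view $K$-theory as a functor from $C^*$-algebras to modules over the ring spectrum $KU$; see \cite{Bu}. It is stable and homotopy invariant, preserves filtered colimits, and takes extensions to cofibre sequences. Let $\M(P)$ be the stable $\infty$-category of functors from $P$ to $KU$-modules, and write $[M,N]$ for homotopy classes of maps in it. Bott periodicity gives $\Sigma^2M\simeq M$. A $P$-algebra $B$ defines an object
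$$
K_B\in\M(P),\qquad K_B(p):=K(B_p).
$$

For a $KU$-module $W$, let $F_p\otimes W$ be the diagram equal to $W$ at all $q\geq p$ and to zero elsewhere. Put $F_p:=F_p\otimes KU$. The objects $\Sigma^jF_p$ are the \emph{cells}, and $[\Sigma^jF_p,M]=\pi_jM(p)$. Thus $[F_p,F_q]$ is $\Z$ if $q\leq p$ and zero otherwise, while $[\Sigma F_p,F_q]=0$.

For a down-set $U$ put $M(U):=\colim_{p\in U}M(p)$. Then $F_p(U)$ is $KU$ if $p\in U$, and zero otherwise. Checking on cells shows that $M(U\cup V)$ is the pushout of $M(U)$ and $M(V)$ over $M(U\cap V)$.

\begin{lemma}\label{cosheaf}
If $B$ is over $P$, the natural map $K_B(U)\to K(B(U))$ is an equivalence for every down-set $U$.
\end{lemma}

\begin{proof}
This is clear if $U$ is empty or of the form $\dn p$. Any other $U$ is a union of two smaller down-sets. Both sides turn this union into a pushout, the right side by the Mayer--Vietoris theorem for ideals. Now induct on $|U|$.
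\end{proof}

\subsection{$K$-dimension}

A \emph{complex of dimension at most $d$} is an object $N\in\M(P)$ with a filtration
$$
0=N_{-1}\to N_0\to\cdots\to N_d=N
$$
in which each cofibre $N_j/N_{j-1}$ is a direct sum of cells $\Sigma^jF_p$. It is \emph{finite} if there are finitely many cells. Up to equivalence, finite complexes (of unrestricted dimension) form the smallest stable subcategory containing the cells. They are compact, and every object is a filtered colimit of them. As for CW complexes, a complex is the filtered colimit of its finite subcomplexes.

\begin{definition}\label{kdim}
For $M\in\M(P)$, write $\dim M\leq d$ if every map from a finite complex to $M$ factors, up to homotopy, through a finite complex of dimension at most $d$. The \emph{$K$-dimension} $\dim_K(A)$ of a $C^*$-algebra $A$ is the supremum of $\dim K_A$ over all finite lattices $P$ and all lattice labellings of $A$ by $P$.
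\end{definition}

Morita equivalence, and tensoring with $\Oi$, preserve the ideal lattice and the diagrams $K_A$. They therefore preserve $\dim_K$.

\begin{lemma}\label{dim lem}
\begin{enumerate}[(i)]
\item The condition $\dim M\leq d$ passes to finite sums, to filtered colimits, and to restrictions to down-sets.
\item If $\pi_1W=0$ and $\pi_0W$ is torsion free, then $\dim(F_p\otimes W)=0$.
\item Let $M'\to M\to M''$ be a cofibre sequence, and let $m\in\{a,a+1\}$. If $\dim M'\leq a$ and $\dim\Sigma^mM''\leq b$, then $\dim M\leq m+b$.
\item The condition $\dim M\leq d$ passes to products.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sums are clear, and filtered colimits follow from compactness. Restriction to a down-set $U$ preserves colimits, and sends each cell to a cell or to zero. So a map from a finite complex to $M|_U$ factors through the restriction of a map $R\to M$ with $R$ finite, and we may factor the latter.

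(ii) The module $W$ is a filtered colimit of finite modules, and these are sums of shifts of $KU$ and $KU/n$. The hypotheses imply that all maps from $\Sigma KU$ or $KU/n$ to $W$ vanish, and that all maps $\Sigma KU/n\to W$ factor through $\Sigma^2KU\simeq KU$. Thus every map from a finite module to $W$ factors through some $KU^r$. Apply $F_p\otimes-$.

(iii) Let $R\to M$ be given with $R$ finite. Factor $R\to M''$ through a finite $N''$ whose layers have degrees $m,\dots,m+b$. The fibre $R'$ of $R\to N''$ is finite and maps to $M'$. Factor this map through a finite complex $N'$ of dimension at most $a$. Then $R\to M$ factors through the pushout $N$ of $N'\leftarrow R'\to R$, and there is a cofibre sequence $N'\to N\to N''$. Concatenate the two filtrations. If $m=a+1$, this is the required filtration. If $m=a$, two adjacent layers have degree $a$; they merge into one because $[\Sigma F_p,F_q]=0$.

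(iv) A map from a finite complex to $\prod M^{(n)}$ factors through a product of finite complexes of dimension at most $d$. This product has a filtration whose $j$th layer is $\Sigma^j\bigoplus_{p\in P}F_p\otimes W_{j,p}$, where each $W_{j,p}$ is a product of copies of $KU$. Apply (ii) and (iii).
\end{proof}

Let $m_k$ be the odd member of $\{d_k,d_k+1\}$. Our sequence satisfies
\begin{equation}\label{rec}
d_0=0,\qquad d_{k+1}=m_k+d_k .
\end{equation}

\subsection{Real rank zero}

\begin{proposition}\label{rr0 dim}
Let $A$ be an algebra over $P$ of real rank zero. Then $M:=K_A$ is a complex of dimension at most two for which $\pi_0M_0(P)\to K_0(A)$ is surjective. If all quotients of $A$ have torsion free $K_1$, then $\dim M\leq1$.
\end{proposition}

\begin{proof}
In real rank zero projections lift from quotients \cite{BP}. Hence inclusions of ideals are injective on $K_1$, and $K_0(I)\oplus K_0(J)\to K_0(I+J)$ is always surjective. Choose a sum of even cells $M_0$ and a map $M_0\to M$ that is surjective on $\pi_0$ at each $p$. It is then surjective on $\pi_0$ at each down-set $U$. So its cofibre $N$ has $\pi_0N(U)=0$, and there are exact sequences
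$$
0\to K_1(A(U))\to\pi_1N(U)\to\pi_0M_0(U).
$$
The outer terms, and hence also the middle one, send inclusions of down-sets to injections. Therefore the cofibre $W_p$ of $N(\dn p\setminus\{p\})\to N(p)$ has $\pi_0W_p=0$.

List $P$ as $p_1,\dots,p_r$ so that each $U_i:=\{p_1,\dots,p_i\}$ is a down-set. The diagrams $p\mapsto N(U_i\cap\dn p)$ filter $N$ with layers $F_{p_i}\otimes W_{p_i}$. Every abelian group has a free resolution of length one. By the horseshoe lemma, the diagram of groups $\pi_1N$ therefore has a resolution of length one by sums of the diagrams $\pi_0F_p$. Realize the first step of this resolution by a map from a sum of odd cells to $N$. The fibre has free homotopy in odd degree, so is again a sum of odd cells. Thus $N$ has layers in degrees one and two, which proves the first claim.

The group $\pi_1W_p$ is an extension of a subgroup of a free abelian group by $K_1$ of a subquotient of $A$. That $K_1$-group embeds in $K_1$ of a quotient. So under the extra hypothesis each $\pi_1W_p$ is torsion free. Lemma \ref{dim lem} then gives $\dim\Sigma N=0$, and hence $\dim M\leq1$.
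\end{proof}

\section{Lower bounds}\label{lower sec}

In this section we prove Theorem \ref{lower}. We then give a second obstruction, which unlike the first is not Morita invariant.

\subsection{Complexity rank bounds $K$-dimension}

Fix a lattice labelling of $A$ by $P$. For a sequence $(B_n)$ of subalgebras of $A$, put
$$
B_\infty:=\prod_n(B_n\otimes\K)\Big/\bigoplus_n(B_n\otimes\K),
$$
and write $A_\infty$ when the sequence is constantly $A$. We label $B_\infty$ by applying the same construction to the sequences $(B_n\cap A_p)$. By \eqref{dist}, this is the labelling inherited from $A_\infty$. $K$-theory commutes with products of stable $C^*$-algebras \cite[Proposition 2.7.12]{HIT}, so
\begin{equation}\label{prod}
K_{B_\infty}\simeq\colim_{l}\prod_{n\geq l}K_{B_n}.
\end{equation}
By Lemma \ref{dim lem}, if $\dim K_{B_n}\leq d$ for all $n$, then $\dim K_{B_\infty}\leq d$.

\begin{proof}[Proof of Theorem \ref{lower}]
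We induct on $k$. Let $f:R\to K_A$ be a map from a finite complex. It factors through $K_{A_0}$ for some separable subalgebra $A_0$ containing the unit. Embed $A$ in $A_\infty$ by $a\mapsto(a\otimes e_{11})_n$.

It suffices to show that $K_{A_0}\to K_{A_\infty}$ factors through an object of dimension at most $d_k$. Indeed, $R\to K_{A_\infty}$ then factors through a finite complex $N$ of dimension at most $d_k$. By \eqref{prod} and compactness, the diagonal map $R\to\prod_{n\geq l}K_A$ factors through $N$ for some $l$. Projecting to one coordinate factors $f$ through $N$.

If $k=0$, then $A_0\subseteq C_\infty$ for a sequence of finite-dimensional subalgebras $C_n$. Each simple summand of $C_n$ lies in $A_p$ for a least $p$. So $K_{C_n}$ is a sum of even cells, and $\dim K_{C_\infty}=0$.

Let $k\geq1$. Choose decompositions $(C_n,D_n,E_n,h_n)$ over $\mathcal D_{k-1}$, with tolerance $1/n$, for increasing finite sets with dense union in $A_0$. As $E_n$ is nuclear, its near inclusions in $C_n$ and $D_n$ survive tensoring with $\K$, up to a universal constant (\cite{Ch}; see \cite[Section 2.3]{JW}). Hence $E_\infty\subseteq C_\infty\cap D_\infty$. The element $h:=(h_n\otimes e_{11})_n\in E_\infty$ commutes with $A_0$. For $a\in A_0$ and $g\in C[0,1]$, polynomial approximation shows that $g(h)a$ lies in $C_\infty$ if $g(0)=0$, in $D_\infty$ if $g(1)=0$, and in $E_\infty$ if both hold.

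Consider the subalgebra
$$
Z:=\{z\in C_0(\R,A_\infty)\mid z(t)\in C_\infty\ (t\leq0),\ \ z(t)\in D_\infty\ (t\geq0),\ \ z(0)\in E_\infty\},
$$
with its inherited labelling. Evaluation at zero gives an extension
$$
0\to C_0((-\infty,0),C_\infty)\oplus C_0((0,\infty),D_\infty)\to Z\to E_\infty\to0
$$
that is exact at each label. So there is a cofibre sequence
$$
K_{C_\infty}\oplus K_{D_\infty}\to\Sigma K_Z\to\Sigma K_{E_\infty}.
$$
As $m_{k-1}$ is odd, the inductive hypothesis, Lemma \ref{dim lem}(iii) and \eqref{rec} give $\dim\Sigma K_Z\leq m_{k-1}+d_{k-1}=d_k$.

Extend functions $g\in C_0(0,1)$ by zero to $\R$. For $s\in[0,1]$ define label-preserving $*$-homomorphisms
$$
\Phi_s:C_0(0,1)\otimes A_0\to C_0(\R,A_\infty),\qquad\Phi_s(g\otimes a)(t):=g(sh+t)a .
$$
The function $r\mapsto g(r+t)$ vanishes at $r=0$ if $t\leq0$, and at $r=1$ if $t\geq0$. Hence $\Phi_1$ takes values in $Z$. On the other hand, $\Phi_0$ is the suspension of the inclusion $A_0\to A_\infty$. As the two are homotopic, $K_{A_0}\to K_{A_\infty}$ factors through $\Sigma K_Z$.
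\end{proof}

\subsection{An obstruction involving the unit}

\begin{proposition}\label{unit}
Suppose that $\crk(A)\leq2$, and that $A=I+J$ for ideals $I$ and $J$. Then there is a projection $p\in I$ with $1-p\in J$.
\end{proposition}

\begin{proof}
Choose $a\in I$ with $1-a\in J$. Take decompositions over $\mathcal D_1$ for the set $\{a,1-a\}$, with tolerances tending to zero. Form $A_\infty$, $I_\infty$, $J_\infty$, $C_\infty$, $D_\infty$, $E_\infty$ and $h$ as above, but this time without tensoring with $\K$. Algebras in $\mathcal D_1$ have real rank zero \cite{AL}, hence so do $C_\infty$, $D_\infty$ and $E_\infty$.

For $B$ any one of these three, put $B':=(B\cap I_\infty)+(B\cap J_\infty)$, an ideal of $B$. Multiplying $1=a+(1-a)$ by $h$, by $1-h$ and by $h(1-h)$ shows that
$$
h\in C_\infty',\qquad1-h\in D_\infty',\qquad h(1-h)\in E_\infty'\subseteq C'_\infty\cap D'_\infty .
$$
So $h$ is a projection modulo $E'_\infty$. Lift it to a projection $e\in E_\infty$. Then $e\in C'_\infty$ and $1-e\in D'_\infty$.

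The algebra $e(C_\infty\cap I_\infty)e$ has real rank zero, and it surjects onto $eC_\infty e/e(C_\infty\cap J_\infty)e$. Lifting the unit of this quotient writes $e$ as the sum of a projection in $I_\infty$ and a projection in $J_\infty$. The same applies to $1-e$. We obtain a projection in $I_\infty$ whose complement lies in $J_\infty$. Represent it by projections $p_n\in I$. For large $n$ the projection $1-p_n$ has norm less than one in $A/J$, so lies in $J$.
\end{proof}

\section{Models}\label{model sec}

Our goal in this section is to realize finite complexes by algebras of the rank that Theorem \ref{lower} suggests. A \emph{$P$-model} is a separable, nuclear, unital, $\Oi$-stable, tight $P$-algebra $T$ such that $[1_T]=0$, all ideals of $T$ satisfy the UCT, and $K_T$ is compact. The $K$-groups of its ideals are then finitely generated.

\begin{theorem}\label{models}
Let $k\geq1$, and let $N\in\M(P)$ be a finite complex of dimension at most $d_k$. Then there are a $P$-model $T$ with $\crk(T)\leq k$ and maps $N\to K_T\to N$ that compose to the identity. Moreover:
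\begin{enumerate}[(i)]
\item if $k=1$, then $\crk(e(T\otimes\K)e)\leq1$ for every non-zero projection $e$;
\item if $k=2$, then $\crk(e(T\otimes\K)e)\leq2$ for every full projection $e$ whose class is in the image of $\pi_0N_0(P)\to K_0(T)$.
\end{enumerate}
\end{theorem}

\subsection{Classification theorems}

For $P$-algebras $S$ and $B$, the group $KK(P;S,B)$ is defined using those Kasparov modules $\mathcal E$ with $S_p\mathcal E\subseteq\mathcal EB_p$ for all $p$. We call a $*$-homomorphism $\phi:S\to B$ \emph{$P$-full} if $\langle\phi(S_p)\rangle=B_p$ for all $p$. Here are the classification results we need.

\begin{theorem}[Kirchberg, Gabe]\label{class}
Let $S$ and $B$ be separable, nuclear, unital, $\Oi$-stable $P$-algebras. Assume that $S$ is tight and that each $B_p$ is compact.
\begin{enumerate}[(i)]
\item Each element of $KK(P;S,B)$ taking $[1_S]$ to $[1_B]$ is the class of a unital $P$-full $*$-homomorphism.
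\item Unital $P$-full $*$-homomorphisms with the same class are approximately unitarily equivalent.
\item If $B$ is also tight and the element in (i) is invertible, then it is the class of an isomorphism.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) come from \cite[Theorem F]{Ga2}. That result applies because $U\mapsto B(U)$ preserves suprema and has compact values. It concerns maps into $B\otimes\K$; in (i) the image of the unit is a full projection of class $[1_B]$, so the map can be conjugated to a unital map into $B$. Part (iii) is Kirchberg's theorem \cite{Ki}, \cite[Theorem G]{Ga2}, which holds for arbitrary primitive ideal spaces.

\begin{theorem}[Kirchberg, Dadarlat--Meyer, Gabe]\label{iso}
Let $\beta:T\to A$ be a unital $*$-homomorphism between separable, nuclear, $\Oi$-stable algebras. Assume that $J\mapsto\langle\beta(J)\rangle$ is an isomorphism of ideal lattices, and that each restriction $J\to\langle\beta(J)\rangle$ is a $KK$-equivalence. Then $T\cong A$.
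\end{theorem}

Indeed, $\beta$ is invertible in $E$-theory over the common primitive ideal space by \cite[Theorem 3.10]{DM}. It is therefore invertible in $KK$-theory over that space by \cite{Ga1}, and Kirchberg's theorem applies.

The next lemma lets us apply Theorem \ref{class} to maps of diagrams.

\begin{lemma}\label{bridge}
Let $S$ be a $P$-model and $B$ a separable $P$-algebra. There is a bijection $KK(P;S,B)\to[K_S,K_B]$ taking the class of a $*$-homomorphism to the map it induces. For $B=S$ it is a ring isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $B$ is over $P$. We use the triangulated category $KK(P)$ of separable algebras over $P$ from \cite[Sections 3 and 4]{MN}. The functor $B\mapsto K_B$ to the homotopy category of $\M(P)$ is stable, homotopy invariant and split exact, so it descends to $KK(P)$. It preserves exact triangles and countable sums. Let $i_p\C$ be $\C$ supported at $p$. Then $K_{i_p\C}=F_p$ and $KK_*(P;i_p\C,B)=K_*(B_p)$. So our map is bijective when the first variable is $i_p\C$, and hence when it is in the localizing subcategory these objects generate. This subcategory contains every nuclear algebra over $P$ whose subquotients satisfy the UCT \cite[Corollary 4.13]{MN}, so it contains $S$.

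In general, let $\widetilde P$ be the lattice of up-sets of $P$ under reverse inclusion, and identify $p\in P$ with $\{q\mid q\geq p\}\in\widetilde P$. Put $B_V:=\bigcap_{p\in V}B_p$, with $B_\varnothing:=B$. This lattice labelling extends the given family, and makes $B$ an algebra over $\widetilde P$. Push $S$ forward along $P\to\widetilde P$. A Kasparov module is equivariant over $\widetilde P$ exactly when $S_p\mathcal E\subseteq\mathcal EB_p$ for $p\in P$. Thus $KK(P;S,B)=KK(\widetilde P;S,B)$. Taking diagrams over $\widetilde P$ and restricting them to $P$ maps this group to $[K_S,K_B]$. This is a natural transformation of cohomological functors of $S\in KK(P)$, and is bijective on the objects $i_p\C$. We conclude as before.
\end{proof}

\subsection{Cutting a crossed product}

\begin{lemma}\label{circle}
Let $\alpha$ be an automorphism of a $C^*$-algebra $B$, and let $q\in B$ be a projection. Assume that $T:=q(B\rtimes_\alpha\Z)q$ is separable, nuclear and $\Oi$-stable, and has finitely many ideals. Assume also that, for each $r$, the corner of $M_r(B)$ given by $\bigoplus_{i=1}^r\alpha^{-i}(q)$ has complexity rank at most $k-1$. Then $\crk(T)\leq k$.
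\end{lemma}

\begin{proof}
Let $u$ implement $\alpha$. It suffices to treat a finite set $X$ of contractions of the form $qbu^jq$, with $b\in B$ and $|j|\leq\rho$ for some $\rho$. Fix a unital copy of $M_n\oplus M_{n+1}$ in $\Oi$, where $n$ is large. Let $w$ be the direct sum of the two cyclic shift matrices, and define
$$
\gamma:T\to T\otimes\Oi,\qquad qbu^jq\mapsto qbu^jq\otimes w^j .
$$
Diagonalizing $w$ exhibits $\gamma$ as a direct sum of automorphisms from the dual action. The circle has no proper subgroups of finite index, so the dual action fixes every ideal of $T$. Hence $\gamma$ and $\mathrm{id}\otimes1$ induce the same map on ideals. A path from $w$ to $1$ in $C^*(w)$ gives an ideal-preserving homotopy between them. By Theorem \ref{class}(ii) they are approximately unitarily equivalent. So there is an isomorphism $T\otimes\Oi\to T$ that takes $\gamma(x)$ as close as we like to $x$, for all $x\in X$. It is therefore enough to decompose $\gamma(X)$. We do this in $T\otimes M_n$; the other summand is treated identically, and one takes direct sums.

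Index $M_n$ by $\Z/n$, so that $\gamma(qbu^jq)=\sum_iqbu^jq\otimes e_{i+j,i}$. For a proper arc $J\subset\Z/n$, lifted to an interval of $\Z$, let $B_J$ be the closed span of the elements
$$
qbu^{i-i'}q\otimes e_{i,i'}\qquad(b\in B,\ i,i'\in J).
$$
It does not depend on the lift. Conjugation by $\operatorname{diag}(u^{-i})$ identifies $B_J$ with the corner of $M_{|J|}(B)$ given by $\bigoplus_{i\in J}\alpha^{-i}(q)$. So $\crk(B_J)\leq k-1$. Write $1_J$ for its unit.

Divide $\Z/n$ into consecutive arcs $J_1,\dots,J_4$ of nearly equal length. Choose numbers $h_i\in[0,1]$ that equal one within distance $\rho$ of $J_2$, vanish within distance $\rho$ of $J_4$, and satisfy $|h_{i+1}-h_i|\leq8/n$. Put $h:=\sum_ih_iq\otimes e_{ii}$ and
\begin{gather*}
C:=B_{J_1\cup J_2\cup J_3}\oplus\C1_{J_4},\qquad D:=B_{J_3\cup J_4\cup J_1}\oplus\C1_{J_2},\\
E:=B_{J_1}\oplus\C1_{J_2}\oplus B_{J_3}\oplus\C1_{J_4}.
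\end{gather*}
These algebras contain the unit and lie in $\mathcal D_{k-1}$, and $h\in E\subseteq C\cap D$. For $x\in X$ we have $h\gamma(x)\in C$, $(1-h)\gamma(x)\in D$ and $h(1-h)\gamma(x)\in E$. Finally, $\|[h,\gamma(x)]\|\leq8\rho/n$.
\end{proof}

\subsection{Construction of the models}

If $\alpha$ is a label-preserving automorphism of a $P$-algebra $B$, the Toeplitz extension of Pimsner and Voiculescu is natural in the ideals $B_p$. It gives a cofibre sequence
\begin{equation}\label{pv}
K_B\xrightarrow{\ 1-K(\alpha)\ }K_B\longrightarrow K_{B\rtimes_\alpha\Z}.
\end{equation}
Replacing $K(\alpha)$ by its inverse here does not change the cofibre.

\begin{proof}[Proof of Theorem \ref{models} for $k=1$]
We have $N=\cof(f:G\to H)$, where $G$ and $H$ are finite sums of even cells. Let $V:=G\oplus H\oplus\bigoplus_{p\in P}F_p$. Let $g:V\to V$ be $f$ on $G$ and zero on the other summands, so that $N$ is a direct summand of $\cof(g)$.

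Maps between finite sums of even cells are integer matrices. The entry from a cell labelled $p$ to a cell labelled $q$ is \emph{allowed} to be non-zero if $q\leq p$. Let $x:V\to V$ have all allowed entries equal to one large integer. On $W:=V\oplus V$ put
$$
y:=\begin{pmatrix}x+g&x\\x&x\end{pmatrix}.
$$
All allowed entries of $y$ are positive. One row operation and one column operation turn $y$ into $g\oplus x$, so $N$ is a direct summand of $\cof(y)$.

Form the graph whose vertices are the cells of $W$, with adjacency matrix $1+y$, and let $\mathcal O$ be its Cuntz--Krieger algebra. Each vertex carries at least two loops. There is an edge from a vertex labelled $p$ to one labelled $q$ exactly when $q\leq p$. By \cite{Cu2}, the ideals of $\mathcal O$ correspond to the down-sets of $P$, and its simple subquotients are UCT Kirchberg algebras. In particular it is $\Oi$-stable. Moreover $\mathcal O\otimes\K\cong B\rtimes\Z$, compatibly with ideals, where $B$ is the stable AF algebra with
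$$
K_0(B_p)=\colim\big(\pi_0W(p)\xrightarrow{1+y}\pi_0W(p)\xrightarrow{1+y}\cdots\big),
$$
and a generator of $\Z$ acts on these groups by $1+y$. The canonical map $W\to K_B$ intertwines $1+y$ with this generator. It induces isomorphisms on the kernel and cokernel of $y$ at each $p$. By \eqref{pv}, it induces an equivalence $\cof(y)\simeq K_{\mathcal O}$. Thus $T:=\mathcal O^{\st}$ is a $P$-model, and $N$ is a retract of $K_T$.

Every projection in $T\otimes\K\cong\mathcal O\otimes\K$ is equivalent to a sum of vertex projections \cite[Theorem 7.1]{AMP}, and hence to a projection in $B$. Corners of matrix algebras over $B$ are AF. So Lemma \ref{circle} gives (i), and in particular $\crk(T)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models} for $k\geq2$]
We induct on $k$. Let $m:=m_{k-1}$, and put
$$
H:=N_{m-1},\qquad G:=\Sigma^{-1}(N/N_{m-1}).
$$
The layers of $G$ have degrees $m-1,\dots,m-1+d_{k-1}$, and $m-1$ is even. By periodicity, $G$ is a complex of dimension at most $d_{k-1}$; this is the step that halves the dimension. As $m-1\leq d_{k-1}$, the same bound holds for $H$. We have $N=\cof(f:G\to H)$ for some $f$.

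By induction there is a $P$-model $B$ with $\crk(B)\leq k-1$ and $K_B\simeq G\oplus H\oplus L$ for some $L$. Let $\nu:K_B\to K_B$ be $f$ on $G$ and zero on the other summands. Then $\nu^2=0$, so $1-\nu$ is invertible. By Lemma \ref{bridge} and Theorem \ref{class}(iii), it is induced by an automorphism $\alpha$ of $B$ that fixes every ideal.

Let $w_n\in\Oi$ be the unitary from the proof of Lemma \ref{circle}, and let $\sigma:=\bigotimes_n\mathrm{Ad}(w_n)$, an automorphism of $\Oi^{\otimes\infty}\cong\Oi$. Diagonal matrix units in the successive factors give a central sequence of projections $(e_n)$ with $\sigma^j(e_n)e_n=0$ for $0<|j|<n$. Define
$$
T:=(B\otimes\Oi\otimes\Oi)\rtimes_{\alpha\otimes\sigma\otimes\mathrm{id}}\Z .
$$
The coefficient algebra is isomorphic to $B$, and the last factor makes $T$ $\Oi$-stable. Each non-zero power of the automorphism moves $(e_n)$, so it is outer on every simple subquotient of the coefficient algebra. By Kishimoto's theorem \cite{Kis}, $T$ has a finite composition series with simple factors. It therefore has finitely many ideals. These are invariant under the dual action, so they are the crossed products of the ideals of the coefficient algebra. Thus $T$ is tight, and its ideals satisfy the UCT.

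The equivariant inclusion $b\mapsto b\otimes1\otimes1$ and \eqref{pv} show that $K_T\simeq\cof(\nu)$. This object is compact, and has $N=\cof(f)$ as a direct summand. Also $[1_T]=0$, as $[1_B]=0$. So $T$ is a $P$-model, and Lemma \ref{circle} with $q=1$ gives $\crk(T)\leq k$.

If $k=2$ then $H=N_0$, and $H\to K_T$ factors through $K_B$. A projection as in (ii) is therefore equivalent to a full projection $q$ of the coefficient algebra. Now use (i) for $B$, and Lemma \ref{circle}.
\end{proof}

\section{Purely infinite $C^*$-algebras}\label{pi sec}

In this section we prove Theorems \ref{main}, \ref{formula} and \ref{rr0}. The main point is the following approximation theorem.

\begin{theorem}\label{limit}
Let $A$ be separable, nuclear, unital and $\Oi$-stable, with the ideal property. Assume that its ideals satisfy the UCT and that $[1_A]=0$. Then $A$ is a unital inductive limit of models $T_n$, each obtained from a finite complex by Theorem \ref{models}.

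If $\dim_K(A)\leq d_k$ with $k\geq1$, then the models can be taken from that theorem with this value of $k$. If $A$ has real rank zero, one can take $k=2$ and arrange that the image of $K_0(T_{n-1})$ in $K_0(T_n)$ consists of classes as in Theorem \ref{models}(ii).
\end{theorem}

\subsection{Approximation by models}

The next lemma is the inductive step. Its proof has to deal with two features of the ideal lattice: a compact ideal may be a sum of smaller ones, and an intersection of compact ideals need not be compact.

\begin{lemma}\label{step}
Let $A$ be as in Theorem \ref{limit}, let $S$ be a model, and let $\beta:S\to A$ be a unital $*$-homomorphism. Let $I$ be a compact ideal of $A$, and let $x\in K_*(I)$. Then there are a model $T$, and unital $*$-homomorphisms $\phi:S\to T$ and $\beta':T\to A$, such that $\beta'\phi$ is approximately unitarily equivalent to $\beta$ and the following hold.
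\begin{enumerate}[(i)]
\item For ideals $J,J'$ of $S$, if $\langle\beta(J)\rangle\subseteq\langle\beta(J')\rangle$ then $\langle\phi(J)\rangle\subseteq\langle\phi(J')\rangle$.
\item For each ideal $J$ of $S$, the kernel of $K_*(J)\to K_*(\langle\beta(J)\rangle)$ is killed by $K_*(J)\to K_*(\langle\phi(J)\rangle)$.
\item There is an ideal $J$ of $T$ with $\langle\beta'(J)\rangle=I$ and $x\in\beta'_*K_*(J)$.
\end{enumerate}
Moreover, $T$ and $\phi$ can be chosen with the properties that Theorem \ref{limit} requires of $T_n$ and $T_{n-1}\to T_n$.
\end{lemma}

\begin{proof}
Let $S$ be a $Q$-model, and put $L_q:=\langle\beta(S_q)\rangle$ for $q\in Q$. Let $\mathcal L$ be the lattice of ideals of $A$ generated by $0$, $I$ and the $L_q$. It is finite and distributive, and it contains $A$. For $L\in\mathcal L$, let $U(L)$ be the down-set of $\mathcal L$ generated by the non-zero join-irreducible elements contained in $L$. In a distributive lattice such elements are join-prime, so
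\begin{equation}\label{U}
U(L+L')=U(L)\cup U(L'),\qquad\sum_{p\in U(L)}p=L .
\end{equation}
Put $P:=U(A)$. With the labels $A_p:=p$, the algebra $A$ is over $P$. Let $M:=K_A\in\M(P)$. This is the restriction to a down-set of the diagram of a lattice labelling, so $\dim M\leq\dim_K(A)$.

Define a colimit-preserving functor
$$
\M(P)\to\M(Q),\qquad R\mapsto R^\flat,\qquad R^\flat(q):=R(U(L_q)).
$$
By Lemma \ref{cosheaf}, $M^\flat$ is the diagram $q\mapsto K(L_q)$. So $\beta$ induces a map $f:K_S\to M^\flat$.

Write $M$ as a filtered colimit of finite complexes $R$. As $K_S$ is compact, $f$ lifts to a map $K_S\to R^\flat$ for some $R$. By \eqref{U}, this gives a map
$$
K_*(J)\to\pi_*R\big(U(\langle\beta(J)\rangle)\big)
$$
for each ideal $J$ of $S$. The colimit of the targets is $K_*(\langle\beta(J)\rangle)$. There are finitely many $J$, and their $K$-groups are finitely generated. Enlarging $R$, we may therefore assume that these maps kill the kernels in (ii). We may also assume that $x$ lifts to $\pi_*R(U(I))$.

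If $\dim_K(A)\leq d_k$, factor $R\to M$ through a finite complex $N$ of dimension at most $d_k$. If no bound is given, take $N=R$. In the real rank zero case, let $R$ range over the finite subcomplexes of the complex in Proposition \ref{rr0 dim}. Enlarge it so that the image of $K_0(S)$ in $\pi_0R(P)$ comes from $\pi_0R_0(P)$, and take $N=R$. In all cases Theorem \ref{models} gives a $P$-model $T$, and a factorization of $R\to M$ as
$$
R\to K_T\xrightarrow{\ g\ }M .
$$

We next make the labels of $A$ compact. Consider the increasing maps $\lambda$ from $P$ to the compact ideals of $A$ such that $\lambda(p)\subseteq p$ for all $p$. They form a directed set. By the ideal property, $M$ is the colimit of the diagrams $M_\lambda:p\mapsto K(\lambda(p))$. For large $\lambda$, the map $g$ lifts to $g_\lambda:K_T\to M_\lambda$. Also, by \eqref{U}, for large $\lambda$ we have
\begin{equation}\label{lam}
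\sum_{p\in U(L)}\lambda(p)=L\quad\text{for every compact }L\in\mathcal L .
\end{equation}
This applies to $A$, to $I$, and to each $L_q$.

Now use Lemma \ref{bridge} and Theorem \ref{class}(i) twice; the condition on units is automatic, as all their classes vanish. We get a unital map $\beta':T\to A$ that induces $g_\lambda$, with $\langle\beta'(T_p)\rangle=\lambda(p)$. By Lemma \ref{cosheaf}, $K_T^\flat$ is the diagram of $T$ for the labels $q\mapsto T(U(L_q))$. So we also get a unital map $\phi:S\to T$ that induces $K_S\to R^\flat\to K_T^\flat$, with $\langle\phi(S_q)\rangle=T(U(L_q))$.

By \eqref{lam}, $\beta'\phi$ is $Q$-full for the labels $L_q$. By naturality of the map in Lemma \ref{cosheaf}, it induces the composite $K_S\to R^\flat\to K_T^\flat\to M^\flat$, which is $f$. Theorem \ref{class}(ii) shows that it is approximately unitarily equivalent to $\beta$.

Finally, \eqref{U} gives $\langle\phi(J)\rangle=T\big(U(\langle\beta(J)\rangle)\big)$ for every ideal $J$ of $S$. This proves (i), and (ii) follows from the choice of $R$. For (iii), take $J:=T(U(I))$ and use \eqref{lam}.
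\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
There are countably many pairs $(I,x)$ with $I$ a compact ideal of $A$ and $x\in K_*(I)$. As $[1_A]=0$, there is a unital map $\beta_0$ to $A$ from the model $T_0:=\mathcal O_2$. Apply Lemma \ref{step} repeatedly, running through all the pairs. This gives maps $\phi_n:T_n\to T_{n+1}$ and $\beta_n:T_n\to A$ with $\beta_{n+1}\phi_n$ approximately unitarily equivalent to $\beta_n$. Let $T:=\varinjlim T_n$. The usual one-sided intertwining yields a unital map $\beta:T\to A$ whose restriction to each $T_n$ is approximately unitarily equivalent to $\beta_n$. These restrictions therefore have the same effect as the $\beta_n$ on ideals, and on their $K$-theory.

Every ideal of $T$ is the closure of an increasing union of ideals generated by ideals of the $T_n$. On ideals of the latter kind, $J\mapsto\langle\beta(J)\rangle$ reflects inclusions by (i), and has all compact ideals of $A$ as its range by (iii). The map preserves suprema, and each ideal of $A$ is the closure of a directed union of compact ones. So it is an isomorphism of ideal lattices.

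By (ii) and (iii), $K_*(J)\to K_*(\langle\beta(J)\rangle)$ is bijective for ideals $J$ of this kind. By continuity it is bijective for all $J$. The ideals of $T$ are inductive limits of nuclear UCT algebras, so satisfy the UCT. Hence each $J\to\langle\beta(J)\rangle$ is a $KK$-equivalence, and Theorem \ref{iso} gives $T\cong A$.
\end{proof}

\subsection{General units}

\begin{lemma}\label{plus one}
If $A$ is separable, unital and $\Oi$-stable, and $\crk(A^{\st})\leq k<\omega$, then $\crk(A)\leq k+1$.
\end{lemma}

\begin{proof}
It suffices to decompose the subset $A\otimes1$ of $A\otimes\Oi$. Write $1=e+z$ in $\Oi$, where $e,z$ are projections, $z\neq0$ and $[z]=0$. Choose a projection $e'\leq z$ with $[e']=-[e]$. Put $h:=1\otimes e$, and
$$
C:=A\otimes(e+e')\Oi(e+e')+\C1,\qquad D:=A\otimes z\Oi z+\C1,\qquad E:=\C h+\C1 .
$$
Each of $C$ and $D$ is isomorphic to $A^{\st}$ or to $A^{\st}\oplus\C$. The projection $h$ commutes with $A\otimes1$, and the conditions of Definition \ref{dec} hold with no error.
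\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{formula} and \ref{rr0}]
In Theorem \ref{main}, (ii) trivially implies (i), and (i) implies (iii) by Lemma \ref{nec} and the facts preceding it.

Assume (iii). Then $A$ is $\Oi$-stable, and Theorem \ref{limit} gives $A^{\st}\cong\varinjlim T_n$. The algebra $A$ is a full corner of $A^{\st}\otimes\K$. So for some $n_0$ there are compatible full projections $e_n\in T_n\otimes\K$, $n\geq n_0$, with
$$
A\cong\varinjlim A_n,\qquad A_n:=e_n(T_n\otimes\K)e_n .
$$
We have $A_n^{\st}\cong T_n$, so each $A_n$ has rank less than $\omega$ by Lemma \ref{plus one}. Hence $\crk(A)\leq\omega$, which proves Theorem \ref{main}.

The lower bounds in Theorem \ref{formula} follow from Theorem \ref{lower}, as $A$ is not locally finite-dimensional. Suppose that $\dim_K(A)\leq d_k$. We can then take $\crk(T_n)\leq k$ for all $n$. So $\crk(A^{\st})\leq k$, and $\crk(A)\leq k+1$ by Lemma \ref{plus one}. If $[1_A]=0$, then $A\cong A^{\st}$. If $k=1$, then $\crk(A_n)\leq1$ by Theorem \ref{models}(i), so $\crk(A)\leq1$. This proves Theorem \ref{formula}.

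If $A$ has real rank zero, so does $A^{\st}$. The last part of Theorem \ref{limit} and Theorem \ref{models}(ii) give $\crk(A_n)\leq2$ for $n>n_0$, so $\crk(A)\leq2$. If all quotients of $A$ have torsion free $K_1$, then $\dim_K(A)\leq1$ by Proposition \ref{rr0 dim}, and so $\crk(A)=1$. Conversely, $\mathcal D_1$ is closed under quotients, and its members have torsion free $K_1$ by \cite[Section 4]{JW}.
\end{proof}

\section{Examples}\label{ex sec}

In this section we compute some $K$-dimensions and prove Theorem \ref{apps}. Lower bounds come from iterating Mayer--Vietoris boundary maps. A single boundary map was used in \cite{LW} to show that $C^*_u|\Z^2|$ does not have real rank zero.

Suppose that $I_j,J_j$ are ideals with $I_j+J_j=A$, for $1\leq j\leq n$. Put $W_0:=A$ and $W_j:=W_{j-1}\cap I_j\cap J_j$. As $W_{j-1}$ is the sum of its intersections with $I_j$ and $J_j$, there are boundary maps $\partial_j:K_*(W_{j-1})\to K_{*-1}(W_j)$.

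\begin{lemma}\label{ghost}
If $\partial_n\circ\cdots\circ\partial_1\neq0$, then $\dim_K(A)\geq n$.
\end{lemma}

\begin{proof}
Let $P$ be the $n$th power of the Boolean lattice $\{0,l,r,1\}$. In the $j$th coordinate, associate $I_j\cap J_j$, $I_j$, $J_j$ and $A$ to these four elements. Intersecting over the coordinates gives a lattice labelling of $A$. Put $U_j:=\{0\}^j\times\{0,l,r\}^{n-j}$, so that $A(U_j)=W_j$. Omitting either $l$ or $r$ in the $j$th coordinate writes $U_{j-1}$ as a union of two down-sets with intersection $U_j$. The resulting pushout gives natural maps $\delta_j:M(U_{j-1})\to\Sigma M(U_j)$, which induce $\partial_j$ when $M=K_A$.

If $M$ is a sum of cells of one parity, then $\delta_j$ vanishes on homotopy groups for degree reasons. Hence for a complex $N$, the map $\delta_j$ sends classes that come from $N_i$ to classes that come from $N_{i-1}$. The $n$-fold composite thus vanishes on complexes of dimension less than $n$. If $\dim K_A<n$, every class in $\pi_*K_A(U_0)=K_*(A)$ comes from such a complex, and so $\partial_n\circ\cdots\circ\partial_1=0$.
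\end{proof}

For a free amenable action of a countable group $\Gamma$ on a compact space $Y$, every ideal of $C(Y)\rtimes\Gamma$ has the form $C_0(O)\rtimes\Gamma$, with $O$ open and invariant \cite{Si}. If $Y$ is metrizable and totally disconnected, these ideals are generated by projections, and satisfy the UCT by Tu's theorem \cite{Tu}. So Theorems \ref{main} and \ref{formula} apply to the tensor products of $C(Y)\rtimes\Gamma$ with $\Oi$ and with $\Oi^{\st}$.

Let $\overline\Z:=\Z\cup\{\pm\infty\}$, with the translation action.

\begin{proposition}\label{zn}
Let $\Z^n$ act freely on a compact totally disconnected space $Y$, and let $A:=C(Y)\rtimes\Z^n$. Then $\dim_K(A)\leq n$. Equality holds if there is a continuous equivariant surjection $\pi:Y\to\overline\Z{}^n$.
\end{proposition}

\begin{proof}
A lattice labelling of $A$ comes from a labelling of $C(Y)$ by invariant ideals. As $C(Y)\in\mathcal D_0$, we have $\dim K_{C(Y)}=0$. Applying the Pimsner--Voiculescu extension in all $n$ coordinates exhibits $K_A$ as the total cofibre of an $n$-cube with $K_{C(Y)}$ at every vertex. So $K_A$ has a filtration whose $j$th layer, for $0\leq j\leq n$, is a sum of $\binom nj$ copies of $\Sigma^jK_{C(Y)}$. Lemma \ref{dim lem}(iii) gives $\dim K_A\leq n$.

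For the second claim, let $I_j$ and $J_j$ be the ideals given by the open sets $\{\pi_j\neq-\infty\}$ and $\{\pi_j\neq+\infty\}$. Then $W_n\cong\K\otimes C(\pi^{-1}(0))$. In $\mathcal T:=C(\overline\Z)\rtimes\Z$, the corresponding boundary map sends the class of the generating unitary $u$ to a generator of $K_0(\K)$; this is the index of the unilateral shift. Boundary maps are compatible with external products up to sign. So in $\mathcal T^{\otimes n}$ the $n$-fold boundary of $[u]\times\cdots\times[u]$ generates $K_0(\K)$. The map $\mathcal T^{\otimes n}\to A$ induced by $\pi$ takes this generator to $\pm[1]\in K_0(C(\pi^{-1}(0)))$, which is non-zero. Apply Lemma \ref{ghost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps}]
Note that the least $k\geq1$ with $n\leq d_k$ is $\lceil\log_2(3n/2)\rceil$. Let $Y$ be the product of $\overline\Z$ with an odometer, with the diagonal action of $\Z$, and put $A_n:=(C(Y^n)\rtimes\Z^n)^{\st}$. By Proposition \ref{zn} and Theorem \ref{formula},
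$$
\crk(A_n)=\lceil\log_2(3n/2)\rceil .
$$

(i) These numbers include all positive integers. The algebra $(\bigoplus_nA_n)^+\otimes\Oi$, where ${}^+$ denotes unitization, has every $A_n$ as a quotient. It is also the inductive limit of the algebras $A_1\oplus\cdots\oplus A_n\oplus\Oi$. So its rank is $\omega$. No other values occur, by Theorem \ref{main}.

(ii) The algebra $A_2$ has rank two. The proof of Proposition \ref{zn} gives ideals $I,J$ with $I+J=A_2$, and a class in $K_0(A_2)$ whose boundary in $K_1(I\cap J)$ is non-zero. Represent this class by a full projection $e\in A_2$. Then $e$ is not the sum of a projection in $I$ and a projection in $J$. Proposition \ref{unit}, applied to the ideals $eIe$ and $eJe$, shows that $eA_2e\notin\mathcal D_2$. By Lemma \ref{plus one}, its rank is three.

(iii) We have $C^*_u|\Z^n|=C(\beta\Z^n)\rtimes\Z^n$, which has $K$-dimension $n$ by Proposition \ref{zn}. So Theorem \ref{lower} bounds both ranks below by $\lceil\log_2(3n/2)\rceil$. The Roe algebra is the directed union of the crossed products of the metrizable, totally disconnected, free factors of $\beta\Z^n$. Applying Proposition \ref{zn} and Theorem \ref{formula} to these gives the matching upper bound for $(C^*_u|\Z^n|)^{\st}$. The last inequality holds because the geometric complexity of a space bounds the complexity rank of its uniform Roe algebra \cite[Appendix A.2]{WY}.

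(iv) The group $\Gamma$ is exact if and only if $C^*_u|\Gamma|$ is nuclear, if and only if it acts amenably on $\beta\Gamma$ \cite{Oz}. So finite complexity implies exactness. If $\Gamma$ is exact, then $C^*_u|\Gamma|$ is the directed union of the crossed products of metrizable, totally disconnected, free, amenable factors of $\beta\Gamma$; see \cite[Section 6]{RS}. After tensoring with $\Oi$, each of these is in $\mathcal D_\omega$ by Theorem \ref{main}, and so is their union.
\end{proof}

\section{Questions}\label{q sec}

We end with three problems that our methods leave open.

\begin{question}
Does every $C^*$-algebra of finite complexity have complexity rank at most $\omega$?
\end{question}

A positive answer would complete the list of possible ranks. By Lemma \ref{nec} and Theorem \ref{main}, a separable counterexample would cease to be one after tensoring with $\Oi$.

\begin{question}
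Is the complexity rank of $C^*_u|\Z^4|$ three or four?
\end{question}

Jaime and Willett raise the possibility that the rank of a uniform Roe algebra always equals the geometric complexity of the space \cite[Section 6]{JW}. Theorem \ref{apps}(iii) shows that the rank grows only logarithmically after tensoring with $\Oi^{\st}$, and $\Z^4$ is the first case in which our bounds for the Roe algebra itself differ.

\begin{question}
In Theorem \ref{formula}, which classes $[1_A]\in K_0(A)$ give rank $k+1$?
\end{question}

Proposition \ref{unit} gives a sufficient condition when $k=2$. We do not know an example with $k\geq3$.

\end{document}
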